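\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of a diameter bound]{A short proof of the sharp diameter
bound for unipotent groups of classical type over $\Z/p\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellenberg and Tymoczko proved that the unipotent subgroup of a classical group
of rank $n$ over $\Z/p\Z$, with $p$ an odd prime, has diameter of order
$np+n^2\log p$ in its simple root generators. We give a short proof, with
explicit constants. The upper bound comes from one signed binary expansion,
and the lower bound from encoding words as subsets of an interval.
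(Keywords: diameter, Cayley graph, unipotent groups. AMS classification:
20G40, 05C25)
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a symmetric generating set of a finite group $U$. The
\emph{length} $\ell(u)$ of $u\in U$ is the least number of factors needed to
write $u$ as a product of elements of $\Sigma$. The largest length that occurs
is the \emph{diameter} $\diam U$ of the Cayley graph.

We take $U$ to be the unipotent radical of a Borel subgroup of a classical
group over $\Z/p\Z$, and $\Sigma$ to consist of the simple root elements with
parameter $\pm1$. The basic example is the group of upper unitriangular
matrices, generated by the $\Id\pm E_{i,i+1}$; for random walks on this group
see \cite{DS,St,PS}. Its diameter was determined up to constants by Ellenberg
\cite{E}, and Ellenberg and Tymoczko \cite{ET} extended the result to all
classical types. We reprove their theorem in the following form. Logarithms
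are to base $2$.

\begin{thm}\label{main}
Let $p$ be an odd prime and $G$ a Chevalley group of classical type and rank
$n$ over $\Z/p\Z$. Then the diameter of $U$ in $\Sigma$ satisfies
\[
\tfrac1{13}\,(np+n^2\log p)\ \le\ \diam U\ \le\ 120\,(np+n^2\log p).
\]
\end{thm}

The idea of the upper bound is easiest to see for $SL_{n+1}$. By conjugating
$\Id\pm tE_{12}$ one obtains the first row $(1,\pm t,\dots,\pm t)$, with any
prescribed signs, in at most $t+2n$ letters. Every residue modulo $p$ has the
form $\pm1\pm2\pm\dots\pm2^{k-1}$, where $k=\lceil\log p\rceil$. So an
arbitrary first row costs at most
\[
\sum_{j<k}(2^j+2n)<2p+2nk
\]
letters, and there are $n$ rows.

Working row by row with conjugates, signs and binary digits is the method of
\cite{ET}. Kassabov and Riley \cite{KR} build rows in $SL_n$ in a related way,
using Fibonacci numbers. In \cite{ET} the number $2^j$ is produced by doubling
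$j$ times along the row, so it is unavailable in the entries nearest the
diagonal. This leads to three ranges of root heights, a second construction by
commutators for the middle range, and two more constructions for one leftover
root subgroup in each row. Our observation is that $2^j$ can simply be paid
for with $2^j$ letters, because these costs add up to less than $2p$. The
division by height then disappears, as does the need for structure constants.

For the lower bound we use, as in \cite{ET}, an abelian quotient together with
the fact that most pairs of generators commute. There the words are counted by
locating the zeros of Cartier--Foata polynomials \cite{CF}. We use instead the
lexicographic normal form of Anisimov and Knuth \cite{AK}, which Vershik,
Nechaev and Bikbov \cite{VNB} used to count words in locally free groups. A
crude count of normal forms is enough.

The rest of this section fixes notation and splits off the first row of $U$.
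Sections \ref{sec:upper} and \ref{sec:lower} contain the two bounds. The
Appendix checks that the normalization of the generators does not matter.

\subsection{The groups of classical type}\label{sec:groups}

Put $K=\Z/p\Z$, and let $n\ge1$, with $n\ge2$ in type $D_n$. Matrices act on
the right on row vectors, written in the ordered basis
\[
\begin{array}{ll}
e_1,\dots,e_{n+1} & \text{in type } A_n,\\
e_1,\dots,e_n,e_0,f_n,\dots,f_1 & \text{in type } B_n,\\
e_1,\dots,e_n,f_n,\dots,f_1 & \text{in types } C_n \text{ and } D_n.
\end{array}
\]
In types $B_n$, $C_n$, $D_n$ there is a bilinear form, alternating in type
$C_n$ and symmetric otherwise. It has $\ip{e_i}{f_i}=1$ and $\ip{e_0}{e_0}=1$,
and all other pairs of basis vectors are orthogonal. The group $U$ consists of
the upper unitriangular matrices that preserve the form (all of them in type
$A_n$). Its order is $p^N$, where $N$ is the number of positive roots
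\cite[Chapters 5 and 11]{C}. In the four types $N$ equals $n(n+1)/2$, $n^2$,
$n^2$ and $n(n-1)$, so
\begin{equation}\label{eq:order}
\log|U|\ge\tfrac12 n^2\log p .
\end{equation}

The simple root elements $x_i(t)$, for $1\le i\le n$ and $t\in K$, act as
follows and fix the basis vectors not listed.
\[
\begin{array}{c|c|ll}
\text{Type} & \text{Element} & \multicolumn{2}{c}{\text{Action}}\\ \hline
A_n & x_i(t) & e_i\mapsto e_i+te_{i+1} & \\
B_n,C_n,D_n & x_i(t),\ i<n & e_i\mapsto e_i+te_{i+1},
   & f_{i+1}\mapsto f_{i+1}-tf_i\\
B_n & x_n(t) & e_n\mapsto e_n+te_0-\frac{t^2}{2}f_n, & e_0\mapsto e_0-tf_n\\
C_n & x_n(t) & e_n\mapsto e_n+tf_n & \\
D_n & x_n(t) & e_{n-1}\mapsto e_{n-1}+tf_n, & e_n\mapsto e_n-tf_{n-1}
\end{array}
\]
We have $x_i(s)x_i(t)=x_i(s+t)$, and $\Sigma=\{x_i(\pm1):1\le i\le n\}$. The
first half of Theorem \ref{main} that we prove is the following.

\begin{proposition}\label{upper}
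$\diam U\le 30np+60n^2k$, where $k=\lceil\log p\rceil$.
\end{proposition}

\subsection{Splitting off the first row}\label{sec:row}

Suppose that $n\ge2$, and that $n\ge3$ in type $D_n$. Let $W$ be the span of
the basis vectors other than $e_1$ and $f_1$. Each $u\in U$ has the block form
\[
u=\begin{pmatrix}1&v&z\\0&h&*\\0&0&1\end{pmatrix},\qquad v\in W,\ z\in K,
\]
with the last row and column omitted in type $A_n$. Outside type $A_n$, the
block $h$ preserves the form on $W$.

Let $U'$ be the subgroup of block diagonal elements. It is the group of the
same type and rank $n-1$, and its standard generators are the $x_i(\pm1)$ with
$i\ge2$. Let $V$ be the subgroup on which $h=\Id$. Then $U=U'V$. Block
multiplication shows that $\rho(u)=v$ defines a homomorphism $\rho:V\to W$,
and that
\begin{equation}\label{eq:conj}
\rho\bigl(g^{-1}x_1(t)g\bigr)=te_2g\qquad(g\in U').
\end{equation}

\begin{lemma}\label{kernel}
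In types $A_n$, $B_n$ and $D_n$ the map $\rho$ is injective. In type $C_n$ its
kernel consists of the maps $\zeta(z):e_1\mapsto e_1+zf_1$ that fix the other
basis vectors, and
\[
uu'u^{-1}u'^{-1}=\zeta\bigl(2\ip{\rho(u)}{\rho(u')}\bigr)\qquad(u,u'\in V).
\]
\end{lemma}

\begin{proof}
Type $A_n$ is clear. In the other types, for $u\in V$ and $w\in W$, the
equation $\ip{e_1u}{wu}=0$ gives $wu=w-\ip{v}{w}f_1$. So $u$ is determined by
$v$ and $z$. In types $B_n$ and $D_n$ the equation $\ip{e_1u}{e_1u}=0$ gives
$2z=-\ip{v}{v}$, so $v$ determines $u$. In type $C_n$ the corner entries of
$uu'$ and $u'u$ are $z+z'+\ip{v}{v'}$ and $z+z'-\ip{v}{v'}$, whence
$uu'=\zeta(2\ip{v}{v'})\,u'u$.
\end{proof}

\section{Proof of Proposition \ref{upper}}\label{sec:upper}

Keep the notation of Subsection \ref{sec:row}. For $v\in W$ let $\|v\|$ be the
least length of an element of $\rho^{-1}(v)$, or $\infty$ if no word in
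$\Sigma$ represents such an element. Since $\rho$ is a homomorphism satisfying
\eqref{eq:conj},
\begin{equation}\label{eq:norm}
\|v+w\|\le\|v\|+\|w\|,\qquad \|te_2g\|\le|t|+2\ell(g)
\end{equation}
for $v,w\in W$, $t\in\Z$ and $g\in U'$. Put $M=2p+4nk$. If
$g_0,\dots,g_{k-1}\in U'$ have length at most $2n$, then for every choice of
signs
\begin{equation}\label{eq:key}
\Bigl\|\sum_{j=0}^{k-1}\pm2^je_2g_j\Bigr\|\le\sum_{j=0}^{k-1}(2^j+4n)\le M,
\end{equation}
because $2^k<2p$.

Let $X$ be the span of some of the basis vectors. A \emph{sign vector} of $X$
is a vector of $X$ whose coordinates at these basis vectors all equal $\pm1$.

\begin{lemma}\label{binary}
Every vector of $X$ equals $\sum_{j=0}^{k-1}2^j\sigma^{(j)}$ for some sign
vectors $\sigma^{(j)}$ of $X$.
\end{lemma}

\begin{proof}
The sums $\sum_{j<k}\pm2^j$ are the integers $2b-(2^k-1)$ with $0\le b<2^k$.
Since $p$ is odd and $p\le2^k$, they meet every residue class modulo $p$.
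Apply this to each coordinate.
\end{proof}

Let $E$ be the span of $e_2,\dots,e_r$, where $r=n+1$ in type $A_n$ and $r=n$
otherwise. Outside type $A_n$, let $F$ be the span of $f_2,\dots,f_n$. Then
$W$ is $E$ in type $A_n$, is $E\oplus Ke_0\oplus F$ in type $B_n$, and is
$E\oplus F$ in types $C_n$ and $D_n$.

\subsection{The contribution of $E$}

\begin{lemma}\label{E}
Every $v\in E$ satisfies $\|v\|\le M$.
\end{lemma}

\begin{proof}
Given a sign vector $\sigma=\sum\sigma_ie_i$ of $E$, put
\[
g=x_2(\sigma_2\sigma_3)\,x_3(\sigma_3\sigma_4)\cdots
x_{r-1}(\sigma_{r-1}\sigma_r).
\]
When $g$ is applied to $\sigma_2e_2$, the factor with index $i$ adds the term
$\sigma_{i+1}e_{i+1}$. Hence $\sigma=\pm e_2g$ with $\ell(g)\le n$. Now use
Lemma \ref{binary} and \eqref{eq:key}.
\end{proof}

\subsection{The contribution of the remaining coordinates}

\begin{lemma}\label{W}
Every $v\in W$ satisfies $\|v\|\le3M$.
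\end{lemma}

\begin{proof}
By Lemma \ref{E} we may assume that the type is not $A_n$. Let $m=n$ in types
$B_n$ and $C_n$, and $m=n-1$ in type $D_n$. Put
$a=x_2(1)\cdots x_{m-1}(1)$, so that $e_2a=e_2+\dots+e_m$. By the table, the
$F$-component of $e_2ax_n(1)$ is $\kappa f_n$, where $\kappa=-\frac12$ in type
$B_n$ and $\kappa=1$ otherwise.

Given a sign vector $\tau=\sum\tau_if_i$ of $F$, put
\[
g=x_{n-1}(-\tau_n\tau_{n-1})\,x_{n-2}(-\tau_{n-1}\tau_{n-2})\cdots
x_2(-\tau_3\tau_2).
\]
This element preserves each summand of $W$ and, as in Lemma \ref{E}, it sends
$\tau_nf_n$ to $\tau$. So $\tau_ne_2ax_n(1)g$ has $F$-component $\kappa\tau$,
and $ax_n(1)g$ has length at most $2n$. Apply Lemma \ref{binary} to
$\kappa^{-1}$ times the $F$-component of $v$. By \eqref{eq:key} we obtain a
vector $w$ with $\|w\|\le M$ that has the same $F$-component as $v$.

The difference $v-w$ lies in $E$, or in $E\oplus Ke_0$ in type $B_n$. Its
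$E$-component costs at most $M$ by Lemma \ref{E}. In type $B_n$, write its
other component as $2te_0$ with $0\le t<p$. Then
\[
2te_0=te_2ax_n(1)-te_2ax_n(-1),
\]
so $\|2te_0\|\le2(p+2n)\le M$ by \eqref{eq:norm}.
\end{proof}

\subsection{The diameter of $U$}

\begin{proof}[Proof of Proposition \ref{upper}]
We use induction on $n$. In types $A_1$, $B_1$, $C_1$ and $D_2$, the $p^n$
products $x_1(t_1)\cdots x_n(t_n)$ are distinct and $|U|=p^n$, so
$\diam U\le np$.

In all other cases Subsection \ref{sec:row} applies. Let $u\in V$. By Lemma
\ref{W} there is $u_0\in V$ with $\rho(u_0)=\rho(u)$ and $\ell(u_0)\le3M$.
By Lemma \ref{kernel}, either $u=u_0$, or the type is $C_n$ and
$u=\zeta(z)u_0$ for some $z$. In the latter case $\zeta(z)$ is the commutator
of any preimages of $\frac z2e_2$ and $f_2$ under $\rho$, and these can be
chosen of length at most $3M$. Thus $\ell(u)\le15M$ in every case. Since
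$U=U'V$, the inductive hypothesis gives
\[
\diam U\le 30(n-1)p+60(n-1)^2k+(30p+60nk)\le30np+60n^2k.\qedhere
\]
\end{proof}

As $k\le2\log p$, this proves the upper bound in Theorem \ref{main}.

\section{A lower bound for the diameter}\label{sec:lower}

\begin{proposition}\label{lower}
$\diam U\ge\frac1{13}(np+n^2\log p)$.
\end{proposition}

The term $n^2\log p$ comes from the following count.

\begin{lemma}\label{count}
At most $2^{n+4m}$ elements of $U$ have length at most $m$.
\end{lemma}

\begin{proof}
If $|i-j|\ge3$, then $x_i(s)$ and $x_j(t)$ commute, since by the table they
involve disjoint sets of basis vectors. Given an element of length $l\le m$,
choose among its shortest words $x_{i_1}(\pm1)\cdots x_{i_l}(\pm1)$ one for
which $(i_1,\dots,i_l)$ is lexicographically least. Then $i_{j+1}\ge i_j-2$
for all $j$, since otherwise these two letters could be exchanged. Hence
\[
i_1+3<i_2+6<\dots<i_l+3l .
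\]
These numbers form a subset of $\{1,\dots,n+3m\}$, and the subset determines
$l$ and $i_1,\dots,i_l$. There are $2^{n+3m}$ subsets, and for each of them at
most $2^m$ choices of signs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Write $d=\diam U$. Define $\chi:U\to K^n$ by
$\chi(u)=(u_{12},u_{23},\dots,u_{n,n+1})$, except that in type $D_n$ the last
coordinate is $u_{n-1,n+1}$. This is a homomorphism: superdiagonal entries add
under multiplication, and in type $D_n$ so does $u_{n-1,n+1}$, because
$2u_{n,n+1}=\ip{e_nu}{e_nu}=0$. It sends $x_i(t)$ to $t$ times the $i$th unit
vector. Therefore every word for $\prod_ix_i(\frac{p-1}2)$ contains at least
$\frac{p-1}2$ letters with each index, and
\[
d\ge\tfrac12n(p-1)\ge\tfrac13np\ge n .
\]
Lemma \ref{count} with $m=d$, together with \eqref{eq:order}, now gives
\[
5d\ge n+4d\ge\log|U|\ge\tfrac12n^2\log p .
\]
Adding $3d\ge np$ and $10d\ge n^2\log p$ proves the proposition, and with it
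Theorem \ref{main}.
\end{proof}

\section{Appendix}

The root elements $\varepsilon_{\alpha_i}(t)$ of \cite{ET} are our $x_i(t)$,
except that $\varepsilon_{\alpha_n}(t)=x_n(2t)$ in type $C_n$. In general, a
different parametrization of the simple root subgroups replaces $x_i(t)$ by
$x_i(c_it)$ for some $c_i\in K^*$. We check that this gives an isomorphic
Cayley graph.

Let $\delta$ be the diagonal map $e_i\mapsto a_ie_i$,
$f_i\mapsto\mu a_i^{-1}f_i$, where $a_i,\mu\in K^*$ and $\mu=a_0^2$ in type
$B_n$. It multiplies the form by $\mu$, so it normalizes $U$. By the table,
$\delta^{-1}x_i(t)\delta=x_i(c_it)$, where $c_i=a_{i+1}/a_i$ if $i<n$ or the
type is $A_n$, and
\[
c_n=a_0/a_n,\qquad c_n=\mu/a_n^2,\qquad c_n=\mu/(a_{n-1}a_n)
\]
in types $B_n$, $C_n$, $D_n$ respectively. Starting from $a_1=1$, these
equations can be solved in turn for any given $c_1,\dots,c_n$.

\end{document}
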